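# Geodesics and root strings in the weights of arbitrary highest weight modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $V$ be any highest weight module over any Kac–Moody algebra. We prove that two weights of $V$ that differ by $\sum c_i\alpha_i$ are joined inside $\operatorname{wt}V$ by a path of $\sum|c_i|$ steps $\pm\alpha_i$. For comparable weights this answers a question of Khare. We also prove that all root strings in $\operatorname{wt}V$ are unbroken, for real and imaginary roots. For simple roots this answers a question of Teja. Both results follow from a Helly-type theorem for the monoids generated by the roots of nilradicals.

## 1. Introduction

Let $\mathfrak g$ be the complex Kac–Moody algebra of a generalized Cartan matrix $(a_{ij})_{i,j\in I}$, with $I$ finite and $a_{ij}=\langle\alpha_j,\alpha_i^\vee\rangle$. We do not assume symmetrizability. Write $\Delta$, $Q$, $W$ for the root system, root lattice and Weyl group. Put $E=\mathbb Q\otimes Q$ and $\mathbb N=\{0,1,\dots\}$.

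For $J\subseteq I$, let $\Pi_J=\{\alpha_j:j\in J\}$, $E_J=\mathbb Q\Pi_J$, $\Delta_J=\Delta\cap E_J$ and $W_J=\langle s_j:j\in J\rangle$. Define the monoid
$$X_J=\mathbb N(\Delta^+\setminus\Delta_J).$$
For $\lambda\in\mathfrak h^*$, put $\lambda_i=\langle\lambda,\alpha_i^\vee\rangle$ and $J_\lambda=\{i:\lambda_i\in\mathbb N\}$. For $J\subseteq J_\lambda$, let $M(\lambda,J)$ be the parabolic Verma module.

### Previous results

Khare asked whether two comparable weights of a highest weight module are always joined by a chain of weights whose successive differences are simple roots [Kh, Appendix A], [T1, Question 2].

* For semisimple $\mathfrak g$, Kumar proved this for finite-dimensional simple modules, and Khare for parabolic Verma modules [Kh, Appendix A].
* For Kac–Moody $\mathfrak g$, Teja [T1, Theorem D] proved it for the adjoint module and for submodules of parabolic Verma modules. This covers every module with the weights of a parabolic Verma module, including the simple highest weight modules. He records that the general question is open even for semisimple $\mathfrak g$ [T1, Remark 5.6]. To my knowledge this is the best result to date.
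* Teja [T3, §1] later asked whether $\mu\pm\alpha_i\in\operatorname{wt}V$ implies $\mu\in\operatorname{wt}V$; see also [T2, Problem 4.8]. This is a special case of Khare's question.

Khare and Teja determined the weights of all highest weight modules. We use their formula [KT, Theorem A] in the following form.

**Theorem KT.** *If $V\ne0$ has highest weight $\lambda$, then $\operatorname{wt}V=\bigcup_{J\in\mathcal J}\operatorname{wt}M(\lambda,J)$ for some nonempty family $\mathcal J$ of subsets of $J_\lambda$.*

For completeness, the Appendix contains a proof. These unions need not be convex, and the remaining difficulty is to pass from one member of the union to another.

### New results

Put $\|\sum c_i\alpha_i\|=\sum|c_i|$. A *geodesic* from $\mu$ to $\nu$ is a path of $\|\mu-\nu\|$ steps, each of the form $\pm\alpha_i$. Every coordinate is monotone along a geodesic. A subset $S$ of a coset of $Q$ is *isometric* if any two of its points are joined by a geodesic in $S$.

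**Theorem 1.** *The set of weights of every highest weight $\mathfrak g$-module is isometric. So are the sets of weights of the adjoint module and of every submodule of a parabolic Verma module.*

A geodesic between comparable weights is exactly a chain of the kind Khare asked for. Theorem 1 therefore answers his question in full. It also contains [T1, Theorem D] and removes its comparability hypothesis.

**Theorem 2.** *Let $V$ be a highest weight module, $\mu\in\operatorname{wt}V$ and $\beta\in\Delta^+$. Then $\{n\in\mathbb Z:\mu-n\beta\in\operatorname{wt}V\}$ is an interval. If $\beta$ is imaginary and this interval contains a positive integer, then it contains $\mathbb N$.*

The main tool is the following theorem. A *box* is a set $\{x\in Q:a_i\le x_i\le b_i\ \forall i\}$ with integers $a_i\le b_i$. A *coordinate flat* is a set $x+E_K$ with $x\in Q$ and $K\subseteq I$.

**Theorem 3.** *Let $\mathcal J$ be a nonempty family of subsets of $I$, and put $\Psi=\Delta^+\setminus\bigcup_{J\in\mathcal J}\Delta_J$.*

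1. *We have $\bigcap_{J\in\mathcal J}X_J=\mathbb N\Psi$.*
2. *If a box or a coordinate flat meets $X_J$ for each $J\in\mathcal J$, then it meets $\bigcap_{J\in\mathcal J}X_J$.*

Theorem 1 does not extend to submodules of arbitrary highest weight modules, even for comparable weights over $\mathfrak{sl}_4$ (Section 8).

## 2. Preliminaries

For $x=\sum x_i\alpha_i\in E$, we write $x\ge0$ if all $x_i\geq0$. Its support is $\{i:x_i\neq0\}$ and its height is $\operatorname{ht}x=\sum x_i$. Connectedness refers to the Dynkin diagram. For $D\subseteq I$, let $\partial D$ be the set of nodes outside $D$ that are adjacent to $D$.

We call $x$ *dominant on $R$* if $\langle x,\alpha_i^\vee\rangle\ge0$ for all $i\in R$, and *antidominant on $R$* if $-x$ is dominant on $R$. If $R$ is not mentioned, then $R=I$. A set $R$ has *finite type* if $W_R$ is finite.

We use the basic properties of roots freely. In particular:

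* Roots have connected support.
* $W_J$ preserves $\Delta^+\setminus\Delta_J$, and hence $X_J$.
* The conditions $\ell(ws_i)>\ell(w)$, $w\alpha_i>0$ and $w\alpha_i^\vee>0$ are equivalent.

We also use the following facts from [Ka, Theorem 4.3, Propositions 3.12 and 4.9].

**(K1)** If $R$ has finite type and $x\in E_R$ is dominant on $R$, then $x\ge0$.

**(K2)** Let $R$ be connected and not of finite type. Then:

* there is an antidominant $\delta\in Q$ with $\delta\geq 0$ and support $R$;
* if $0\le x\in E_R$ is dominant on $R$, then $\langle x,\alpha_i^\vee\rangle=0$ for all $i\in R$;
* for each positive $\gamma\in\Delta_R$, some $\gamma+\alpha_i$ with $i\in R$ is a root.

**(K3)** Let $z$ be antidominant on $H$. Then $uz\ge z$ for all $u\in W_H$, and $z$ is the only element of $W_Hz$ that is antidominant on $H$. Its stabilizer in $W_H$ is generated by simple reflections.

**(K4)** Define $\omega_i\in E^*$ by $\omega_i(x)=x_i$. The Tits cone $T=W\cdot\sum_i\mathbb Q_{\ge0}\omega_i$ is convex. For $\xi\in T$, the set $\operatorname{Inv}(\xi)=\{\beta\in\Delta^+:\xi(\beta)<0\}$ is finite.

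**Lemma 4.**

(a) *If $R$ is connected, and $x\ge0$ is dominant on $R$ and does not vanish identically on $\partial R$, then $R$ has finite type.*

(b) *If $D\subseteq J$ and $x\in X_J$ vanishes on $\partial D$, then $x$ vanishes on $D$.*

*Proof.* (a) The vector $\sum_{i\in R}x_i\alpha_i$ is dominant on $R$, and at least one of its pairings with these coroots is positive. Apply (K2).

(b) Write $x$ as a sum of roots in $\Delta^+\setminus\Delta_J$. Each has a connected support that avoids $\partial D$ and is not contained in $D$. Such a support avoids $D$. ∎

Let $L_J(\nu)$ be the simple highest weight module over the standard Levi subalgebra of type $J$. By [DK, Proposition 3.7 and §4] (see also [T1, (2.7), (2.8)]),
$$\operatorname{wt}M(\lambda,J)=\operatorname{wt}L_J(\lambda)-X_J=\bigsqcup_{y\in\mathbb N\Pi_{I\setminus J}}\operatorname{wt}L_J(\lambda-y).\tag{1}$$

The standard device of adding a framing node reduces the study of these sets to that of the monoids $X_J$. Given $\lambda$, add a node $0$ to $I$. Set $a_{i0}=a_{0i}=-\lambda_i$ for $i\in J_\lambda$, and $a_{i0}=a_{0i}=0$ for the other $i\in I$. Let $\widehat X_J$ be the monoid attached to $J$ for this larger matrix.

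**Lemma 5.** *For $J\subseteq J_\lambda$ and $x\in Q$, we have $\lambda-x\in\operatorname{wt}M(\lambda,J)$ if and only if $\alpha_0+x\in\widehat X_J$.*

*Proof.* Apply (1) to the larger algebra with highest weight $0$. The part of $-\widehat X_J$ with $\alpha_0$-coordinate $-1$ is
$$\bigsqcup_{y\in\mathbb N\Pi_{I\setminus J}}\operatorname{wt}L_J(-\alpha_0-y).$$
The set $\nu-\operatorname{wt}L_J(\nu)$ depends only on $(a_{ij})_{i,j\in J}$ and on the numbers $\langle\nu,\alpha_j^\vee\rangle$ for $j\in J$. These numbers agree for $\nu=-\alpha_0-y$ and $\nu=\lambda-y$. Now compare with (1). ∎

## 3. A single parabolic

This section adapts the argument of [T1, §5.1] to incomparable pairs.

**Proposition 6.** *The following sets are isometric: each $X_J$, the set of weights of each submodule of $M(\lambda,J)$, and $\Delta\cup\{0\}$.*

*Proof.* Since $X_J=-\operatorname{wt}M(0,J)$, the first case follows from the second. For a submodule $N\subseteq M(\lambda,J)$, put $S=\alpha_0+\lambda-\operatorname{wt}N\subseteq\widehat X_J$. For $i\in I\setminus J$, the operator $f_i$ is injective on $M(\lambda,J)$ by PBW, so $S+\alpha_i\subseteq S$. For $i\in J$, integrability gives
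$$x\in S,\quad \pm\langle x,\alpha_i^\vee\rangle>0\quad\Longrightarrow\quad x\mp\alpha_i\in S.\tag{2}$$

By induction on distance, it suffices to show that, given distinct $x,y\in S$, one of them can move a step towards the other within $S$. Suppose not. After interchanging $x$ and $y$ if necessary, choose a component $R$ of the nonempty set $\{i:y_i>x_i\}\subseteq I$.

For $i\in R$, neither $x+\alpha_i$ nor $y-\alpha_i$ lies in $S$. Hence $R\subseteq J$, $x$ is dominant on $R$, and $y$ is antidominant on $R$. Since $y-x\le0$ on $\partial R$, the nonzero vector $\sum_{i\in R}(y_i-x_i)\alpha_i\geq0$ is antidominant on $R$. By (K1), $R$ is not of finite type.

By Lemma 4(a), $x$ vanishes on $\partial R$, and therefore so does $y$. Lemma 4(b) now says that $y$ vanishes on $R$, a contradiction.

Finally, let $S=\Delta\cup\{0\}$, which satisfies (2) for all $i$. If $x,y$ have opposite signs or disjoint supports, the usual partial sum property gives a geodesic through $0$. Otherwise we may assume that both are positive roots with intersecting supports. If neither can move, the argument above gives a connected set $R\subseteq\operatorname{supp}y$, not of finite type, such that $x$ and $y$ vanish on $\partial R$. Then $\operatorname{supp}y=R$ and $x\in\Delta_R$. But no $x+\alpha_i$ with $i\in R$ is a root, contrary to (K2). ∎

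## 4. An exchange argument

In Sections 4–6, fix $\mathcal J$ and $\Psi$ as in Theorem 3. A positive root whose support contains the support of a root in $\Psi$ is itself in $\Psi$.

Call a subspace $L=vE_K$ *admissible* if either $v=1$, or there is $J_1\in\mathcal J$ with $K\subseteq J_1$ and $v\in W_{J_1}$. Our goal is the following statement.

**Theorem 7.** *Let $L$ be admissible and $x\in Q$. If $x+L$ meets $X_J$ for each $J\in\mathcal J$, then $x+L$ meets $\mathbb N\Psi$.*

We first subtract roots of $\Psi$ from $x$ until the remainder satisfies all inequalities coming from
$$T_L=\{\xi\in T:\xi|_L=0\}.$$
Sections 5 and 6 deal with that remainder.

Call the functionals $u\omega_j$ ($u\in W$, $j\in I$) *vertices*. They are integer-valued on $Q$. Every $\eta\in T$ can be written as $\sum_{j\in P} c_j\,u\omega_j$, with a single $u\in W$ and all $c_j>0$. The coordinates of a root $u^{-1}\beta$ all have the same sign. Thus $\eta(\beta)\ge0$ implies $(u\omega_j)(\beta)\ge0$ for all $j\in P$. Since $L$ is spanned by roots, we obtain:

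**(V)** Each $\eta\in T_L$ is a positive combination of vertices $\xi\in T_L$ with $\operatorname{Inv}(\xi)\subseteq\operatorname{Inv}(\eta)$.

**Lemma 8.** *Let $\xi$ be a vertex with $\operatorname{Inv}(\xi)\neq\emptyset$. There is $\theta\in\operatorname{Inv}(\xi)$ such that $\xi(\theta)=-1$ and $\operatorname{supp}\beta\subseteq\operatorname{supp}\theta$ for all $\beta\in\operatorname{Inv}(\xi)$.*

*Proof.* Write $\xi=u\omega_j$ with $u$ of minimal length. Then $u\alpha_l>0$ for $l\ne j$. Since $u\ne1$, the root $\theta=-u\alpha_j$ is positive, and $\xi(\theta)=-1$.

If $\beta\in\operatorname{Inv}(\xi)$, then $u^{-1}\beta=-\sum m_l\alpha_l$ with all $m_l\ge0$. Hence
$$\beta=m_j\theta-\sum_{l\ne j}m_l\,u\alpha_l\le m_j\theta.\qquad∎$$

**Proposition 9.** *Under the hypotheses of Theorem 7, we can write $x=\theta_1+\dots+\theta_m+y$, where $m\geq0$, each $\theta_t\in\Psi\setminus L$, and $\xi(y)\ge0$ for all $\xi\in T_L$.*

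*Proof.* Put $C=\{\eta\in T_L:\operatorname{Inv}(\eta)\cap\Psi=\emptyset\}$. Call $y\in Q$ *feasible* if $\eta(y)\ge0$ for all $\eta\in C$.

*The point $x$ is feasible.* By (V), it suffices to test vertices $\xi\in C$. Lemma 8 shows that $\operatorname{Inv}(\xi)\subseteq\Delta_J$ for a single $J\in\mathcal J$. So $\xi$ is nonnegative on $X_J$. Since $\xi$ is constant on $x+L$, which meets $X_J$, we get $\xi(x)\ge0$.

*Exchange step.* Suppose that $y$ is feasible and $\xi(y)<0$ for some $\xi\in T_L$. Choose such a $\xi$ with $|\operatorname{Inv}(\xi)\cap\Psi|$ minimal. By (V), we may take $\xi$ to be a vertex, so $\xi(y)\le-1$. Feasibility gives $\operatorname{Inv}(\xi)\cap\Psi\ne\emptyset$. Hence the root $\theta$ of Lemma 8 lies in $\Psi$. Also $\theta\notin L$, since $\xi(\theta)\ne0$.

We claim that $y-\theta$ is feasible. Let $\eta\in C$ and put $p=\eta(\theta)\ge0$. By (K4), the functional $\zeta=\eta+p\xi$ lies in $T_L$. It vanishes on $\theta$, so
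$$\operatorname{Inv}(\zeta)\cap\Psi\subseteq(\operatorname{Inv}(\xi)\cap\Psi)\setminus\{\theta\}.$$
The minimality of $\xi$ gives $\zeta(y)\ge0$. Therefore
$$\eta(y)\ge-p\,\xi(y)\ge p=\eta(\theta),$$
which proves the claim.

*Termination.* Let $\eta_0=v\sum_{l\notin K}\omega_l$. By admissibility, $v^{-1}\theta>0$ for all $\theta\in\Psi$. Thus $\eta_0\in C$, and $\eta_0(\theta)\ge1$ for $\theta\in\Psi\setminus L$. Each exchange step lowers the nonnegative integer $\eta_0(y)$, so the process stops. ∎

## 5. Normal form and rounding

**Lemma 10.** *Let $F\subseteq H\subseteq I$. Suppose that $p\in E$ is fixed by $W_F$ and that $up\ge0$ for all $u\in W_H$. Then there is $u\in W_H$ such that $up$ is antidominant on $H$ and $u\Pi_F=\Pi_{F'}$ for some $F'\subseteq H$. In particular, $uW_Fu^{-1}=W_{F'}$.*

*Proof.* The heights in $W_Hp$ are nonnegative and have bounded denominators. Choose $q\in W_Hp$ of least height. It is antidominant on $H$, so by (K3) its stabilizer in $W_H$ is some $W_Z$. Choose $w\in W_H$ of minimal length with $wq=p$. Then $w\alpha_l>0$ for $l\in Z$.

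For $k\in F$, the element $w^{-1}s_kw$ lies in $W_Z$ and negates $w^{-1}\alpha_k$. Hence $w^{-1}\alpha_k\in\Delta_Z$, and $\alpha_k=\pm\sum_{l\in Z}m_l\,w\alpha_l$ with $m_l\in\mathbb N$. Comparing heights shows that $\alpha_k=w\alpha_l$ for some $l\in Z$. Take $u=w^{-1}$. ∎

**Lemma 11 (normal form).** *Let $L=vE_K$, and let $y\in Q$ satisfy $\xi(y)\ge0$ for all $\xi\in T_L$. There are $w\in W$, subsets $F,G\subseteq I$ and an antidominant $z\ge0$ in $E$ such that:*

1. *$L=wE_{F\cup G}$ and $wz\in y+L$;*
2. *$F$ has finite type, $W_F$ fixes $z$, and $z\in Q+E_F$;*
3. *$G\subseteq\operatorname{supp}z$;*
4. *$w\alpha_l>0$ for $l\in F$.*

*Proof.* Once (1)–(3) hold, we obtain (4) by replacing $w$ with the shortest element of $wW_F$. To prove (1)–(3), apply $v^{-1}$ and assume $L=E_K$.

Let $G$ be the union of the components of $K$ that are not of finite type. Put $K_0=K\setminus G$ and $H=I\setminus(G\cup\partial G)$. Then $K_0\subseteq H$, and $W_H$ fixes $E_G$ pointwise. Obtain $y'$ from $y$ by setting its $G$-coordinates to zero. Let $p\in y'+E_{K_0}$ be the average of $y'$ over the finite group $W_{K_0}$.

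For $u\in W_H$ and $l\notin G$, let $\xi$ be the $W_{K_0}$-average of $u^{-1}\omega_l$. It lies in $T$ and vanishes on both $E_G$ and $E_{K_0}$. Hence
$$(up)_l=\xi(y')=\xi(y)\ge0.$$
The $G$-coordinates of $up$ are zero, so $up\geq0$. Lemma 10 now gives $u\in W_H$ and $F\subseteq H$ such that $up$ is antidominant on $H$ and $u\Pi_{K_0}=\Pi_F$.

By (K2), choose an antidominant $\delta\geq0$ in $Q$ with support $G$. Put $z=up+n\delta$ for a large positive integer $n$. Then $z$ is antidominant:

* on $H$, because $\delta$ pairs to zero there;
* on $G$, because $up\ge0$ vanishes on $G$;
* on $\partial G$, because $\delta$ pairs negatively there and $n$ is large.

With $w=u^{-1}$ we have $wz=p+n\delta$, and (1)–(3) follow. ∎

The next proof is modelled on Kac's construction of imaginary roots [Ka, Lemma 5.3].

**Lemma 12 (rounding).** *Let $z\ge0$ be antidominant, with nonempty connected support $D$. Let $F\subseteq D$ have finite type, and suppose that $W_F$ fixes $z$ and $z\in Q+E_F$. Let $\tau$ be either $0$ or a positive root whose support meets $\partial D$, and let $\bar\tau$ be its $W_F$-average. Then there is a root in $\bar\tau+z+\mathbb Q_{\ge0}\Pi_F$.*

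*Proof.* Put $p=\bar\tau+z\in Q+E_F$. It suffices to find a root in $p+E_F$. Indeed, $W_F$ fixes $p$, so that root has a $W_F$-conjugate $\gamma\in p+E_F$ that is dominant on $F$. Then $\gamma-p\ge0$ by (K1).

For $u\in W_D$, we have $u\bar\tau\ge0$ and $uz\ge z$. By Lemma 10, choose $u\in W_D$ such that $q=up$ is antidominant on $D$ and $u\Pi_F=\Pi_{F'}$ with $F'\subseteq D$. The coordinates of $q$ are positive on $D$, equal to those of $\tau$ outside $D$, and integral outside $F'$.

Let $\Gamma$ be the set of positive roots $\gamma$ such that
$$\gamma_l=q_l\quad(l\notin D),\qquad\gamma_l\le q_l\quad(l\in D\setminus F').$$
If $\tau\neq0$, then $u\tau\in\Gamma$. If $\tau=0$, then $\Pi_D\subseteq\Gamma$. So $\Gamma$ is nonempty.

The set $\Gamma$ is also finite. Write $\gamma=\gamma'+\gamma''$, where $\gamma''$ is the part supported on $F'$. There are finitely many possible $\gamma'$. If $\gamma'=0$, then $\gamma$ lies in the finite set $\Delta_{F'}$. Otherwise $w_0\gamma>0$ for the longest element $w_0\in W_{F'}$, which gives $\operatorname{ht}\gamma''\le\operatorname{ht}(w_0\gamma')$.

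Choose $\gamma\in\Gamma$ of maximal height, and put
$$R=F'\cup\{l\in D:\gamma_l<q_l\}.$$
Then $\gamma-q\in E_R$. By maximality, no $\gamma+\alpha_l$ with $l\in R$ is a root. In particular, $\gamma$ is dominant on $R$.

We claim that every component $R_1$ of $R$ has finite type. If $\gamma$ does not vanish identically on $\partial R_1$, this is Lemma 4(a). Otherwise $q$ vanishes on $\partial R_1$. As $q$ is positive on the connected set $D$, this forces $R_1=D$, and then $\tau=0$. Thus $\gamma\in\Delta_D$, and the last assertion of (K2) proves the claim.

Now $\gamma-q\in E_R$ is dominant on $R$, so $\gamma\ge q$ by (K1). Hence $R=F'$, and $u^{-1}\gamma$ is a root in $p+E_F$. ∎

## 6. Proofs of Theorems 7 and 3

### Proof of Theorem 7

Apply Proposition 9 and then Lemma 11. For each component $D$ of $\operatorname{supp}z$, let $z_D$ be the part of $z$ supported on $D$.

Each $z_D$ is antidominant and pairs negatively with $\alpha_l^\vee$ for $l\in\partial D$. For $l\in F$, the nonpositive numbers $\langle z_D,\alpha_l^\vee\rangle$ sum to zero, so they all vanish. Together with Lemma 11, this gives
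$$W_F\text{ fixes }z_D,\qquad z_D\in Q+E_{F\cap D},\qquad(F\cup G)\cap\partial D=\emptyset.\tag{3}$$

We have at least one expression
$$x\in\sum_t\theta_t+\sum_{D\in\mathcal D}wz_D+L,\qquad\theta_t\in\Psi,\tag{4}$$
where $\mathcal D$ is a set of components of $\operatorname{supp}z$. Choose one with $|\mathcal D|$ minimal, and discard any $\theta_t$ that lie in $L$. It suffices to prove that $\mathcal D=\emptyset$.

Suppose that $D\in\mathcal D$. By minimality, $wz_D\notin L$, so $D\not\subseteq F\cup G$. By (K3), $wz_D\ge0$.

Let $\tau$ be $0$ or a positive root whose support meets $\partial D$. Apply Lemma 12 to $z_D$, $F\cap D$ and $\tau$, and then apply $w$. By Lemma 11(4), this gives a root $\gamma$ with
$$\gamma\in w\tau+wz_D+L,\qquad\gamma\ge w\bar\tau+wz_D.\tag{5}$$

**Case 1: the support of $wz_D$ lies in no member of $\mathcal J$.** Take $\tau=0$. Then $\gamma\in\Psi$, and $\gamma$ can replace $wz_D$ in (4). This contradicts minimality.

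**Case 2: $wz_D\in E_J$ for some $J\in\mathcal J$.** Write $w=w_1w_2$, where $w_1\in W_J$ and $w_2$ is the shortest element of $W_Jw$.

The vector $w_2z_D=w_1^{-1}wz_D$ is nonnegative and lies in $E_J$, so it is antidominant outside $J$. It is also antidominant on $J$, since $w_2^{-1}\alpha_j^\vee>0$ for $j\in J$. By (K3), $w_2z_D=z_D$. Consequently $D\subseteq J$ and $w_2\in W_{I\setminus\partial D}$.

Put $D'=I\setminus(D\cup\partial D)$. Then $w_2$ preserves $E_D$ and $E_{D'}$, and it does not change coordinates in $\partial D$.

Each $w_1^{-1}\theta_t$ lies in $\Delta^+\setminus\Delta_J$. We claim that the support of one of these roots meets $\partial D$. If not, they all lie in $E_{D'}$ by Lemma 4(b), and hence so do all the $w^{-1}\theta_t$. The other components of $z$ also lie in $E_{D'}$. Choose $x'\in(x+L)\cap X_J$. By (4),
$$w^{-1}x'\in z_D+E_{D'}+E_{F\cup G}.$$
By (3) and $D\not\subseteq F\cup G$, this vector vanishes on $\partial D$ but not on all of $D$. The same is then true of $w_2w^{-1}x'=w_1^{-1}x'\in X_J$. This contradicts Lemma 4(b), and proves the claim.

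Thus, for some $t$, the root $\tau=w^{-1}\theta_t$ has a positive coordinate in $\partial D$. Take $\gamma$ as in (5) for this $\tau$.

Every root in $\theta_t+L$ is positive. Indeed, if $L=E_K$, then $\theta_t$ has a positive coordinate outside $K$. In the other admissible case, $L\subseteq E_{J_1}$ and $\theta_t$ has a positive coordinate outside $J_1$.

The vector $w\bar\tau$ is an average of roots in $\theta_t+L$, one of which is $\theta_t$. By (5), $\gamma$ is therefore positive, and its support contains that of $\theta_t$. So $\gamma\in\Psi$, and $\gamma$ can replace $\theta_t+wz_D$ in (4). This again contradicts minimality. ∎

### Proof of Theorem 3

Clearly $\mathbb N\Psi\subseteq X:=\bigcap_{J\in\mathcal J}X_J$. Theorem 7 with $L=0$ gives equality. With $L=E_K$ it gives the assertion for coordinate flats.

Let $B=\prod_i[a_i,b_i]$ be a box that meets each $X_J$, and put $K=\{i:a_i<b_i\}$. We induct on $|K|$. The flat $B+E_K$ meets $X$. Choose $z\in X\cap(B+E_K)$ at least distance from $B$, and suppose that $z\notin B$.

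Pick $k\in K$ with $z_k\notin[a_k,b_k]$, and let $c$ be the endpoint of $[a_k,b_k]$ nearest to $z_k$. Define a box $B'\subseteq B+E_K$ as follows. Its $k$-th interval is $\{c\}$. For $i\ne k$, its $i$-th interval is the smallest one containing $[a_i,b_i]$ and $z_i$.

For each $J\in\mathcal J$, Proposition 6 gives a geodesic in $X_J$ from $z$ to a point of $B\cap X_J$. This geodesic meets $B'$ when its $k$-th coordinate equals $c$. So $B'$ meets each $X_J$, and by induction it meets $X$. But every point of $B'$ is closer to $B$ than $z$ is, a contradiction. ∎

## 7. Proofs of Theorems 1 and 2

**Proposition 13.** *Let $U$ be any union of sets $X_J$.*

(a) *$U$ is isometric.*

(b) *Suppose that $\beta\in\Delta^+$, $n\ge1$, and $x,\,x+n\beta\in U$. Then $x+m\beta\in U$ for all integers $0\le m\le n$. If $\beta$ is imaginary, this holds for all $m\in\mathbb N$.*

*Proof.* (a) Let $x\in X_J\subseteq U$ and $y\in X_{J'}\subseteq U$. By Theorem 3, the smallest box containing $x$ and $y$ contains a point $z\in X_J\cap X_{J'}$. Proposition 6 gives geodesics from $x$ to $z$ in $X_J$ and from $z$ to $y$ in $X_{J'}$. Their concatenation is a geodesic, because $\|x-z\|+\|z-y\|=\|x-y\|$.

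(b) Let $x\in X_J\subseteq U$ and $x+n\beta\in X_{J'}\subseteq U$. If $\beta\notin\Delta_J$, then $x+\mathbb N\beta\subseteq X_J$ and we are done.

Assume that $\beta\in\Delta_J$. Write $\beta=vz$, where $v\in W_J$ and $z$ has least height among the positive roots in $W_J\beta$. Then $z$ is either simple or antidominant. By (K3), these alternatives correspond to $\beta$ being real or imaginary. Put $D=\operatorname{supp}z\subseteq J$ and $L=vE_D$. This subspace contains $\beta$ and is admissible for $\{J,J'\}$. By Theorem 7,
$$(x+L)\cap X_J\cap X_{J'}\ne\emptyset.\tag{6}$$

*Suppose that $\beta$ is real.* Then $(x+L)\cap Q=x+\mathbb Z\beta$. This line meets $X_J$ in an interval, as we see by applying $v^{-1}$ and Proposition 6. It also meets $X_{J'}$ in an interval. The same argument shows this if $\beta\in\Delta_{J'}$, and otherwise $X_{J'}+\beta\subseteq X_{J'}$. By (6), the two intervals intersect, so their union is an interval.

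*Suppose that $\beta$ is imaginary.* We claim that
$$x+\mathbb N\beta\subseteq X_J\qquad\text{or}\qquad(x+L)\cap X_J=\{x\}.\tag{7}$$
Write $v^{-1}x$ as a sum of roots in $\Delta^+\setminus\Delta_J$. Suppose that the support of one summand $\tau$ meets $\partial D$. Lemma 12 with $F=\emptyset$ shows that $\tau+mz$ is a root for every $m\geq1$, which gives the first alternative. Otherwise every point of $(v^{-1}x+E_D)\cap X_J$ vanishes on $\partial D$, and hence on $D$ by Lemma 4(b). This gives the second alternative.

In the first alternative we are done. In the second, (6) gives $x\in X_{J'}$. If $\beta\notin\Delta_{J'}$, we are again done. Otherwise apply (7) with $J'$ in place of $J$, and with the corresponding subspace $L'\ni\beta$. Its second alternative is impossible, since $x+n\beta\in X_{J'}$. Hence $x+\mathbb N\beta\subseteq X_{J'}$. ∎

Apply Proposition 13 to the enlarged matrix of Lemma 5. The $\alpha_0$-coordinate is constant along a geodesic between points with the same $\alpha_0$-coordinate. It is also constant along $\beta$-strings for $\beta\in\Delta$. We obtain:

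**Corollary 14.** *For fixed $\lambda$, every union of sets $\operatorname{wt}M(\lambda,J)$ is isometric and has the root string properties stated in Theorem 2.*

Corollary 14 and Theorem KT prove Theorem 2 and the first assertion of Theorem 1. The remaining assertions of Theorem 1 are in Proposition 6. ∎

## 8. Submodules of highest weight modules

Theorem 1 covers all quotients and all submodules of Verma modules. It fails for subquotients.

Let $\mathfrak g=\mathfrak{sl}_4$, and write $(a,b,c)$ for the weight $-a\alpha_1-b\alpha_2-c\alpha_3$. The Verma module $M(0)$ contains Verma submodules $M_1$ and $M_2$ with highest weights
$$\nu_1=s_1\cdot0=(1,0,0),\qquad\nu_2=s_2s_3s_2\cdot0=(0,2,2),$$
where $\cdot$ is the dot action. Let $R_i$ be the maximal proper submodule of $M_i$. Since $\nu_1$ and $\nu_2$ are incomparable, neither is a weight of $R_1+R_2$. So the highest weight module $M(0)/(R_1+R_2)$ has a submodule $N\cong L(\nu_1)\oplus L(\nu_2)$, where $L(\nu)$ is simple with highest weight $\nu$.

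The weights of $L(\nu_1)$ with $a=1$ are $(1,0,0)$, $(1,1,0)$ and $(1,1,1)$. All weights of $L(\nu_2)$ have $b,c\ge2$, and $(1,2,2)$ is one of them because $\langle\nu_2,\alpha_1^\vee\rangle=2$.

Thus $(1,1,1)$ and $(1,2,2)$ are comparable weights of $N$. Neither $(1,2,1)$ nor $(1,1,2)$ is a weight of $N$, so no geodesic in $\operatorname{wt}N$ joins them.

## Appendix: a proof of Theorem KT

The result is due to Khare and Teja [KT]. We derive it from Corollary 14, whose proof did not use it.

Let $v$ be a highest weight vector of $V$. For a set $H\subseteq J_\lambda$ of pairwise nonadjacent nodes, put $f_H=\prod_{h\in H}f_h^{\lambda_h+1}$. We show that
$$\operatorname{wt}V=Y:=\bigcup_{H:\ f_Hv\ne0}\operatorname{wt}M(\lambda,J_\lambda\setminus H).$$

*Proof that $Y\subseteq\operatorname{wt}V$.* Suppose that $f_Hv\ne0$, and put $J=J_\lambda\setminus H$. By $\mathfrak{sl}_2$-theory, no monomial $f$ in the commuting operators $f_h$ ($h\in H$) kills $v$. For $k\notin J_\lambda$, the vector $e_k^nf_k^nv$ is a nonzero multiple of $v$. Applying these raising operators shows that
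$$f\,f_{k_1}^{n_1}\cdots f_{k_r}^{n_r}v\ne0$$
for distinct $k_1,\dots,k_r\notin J_\lambda$. Hence $V_{\lambda-y}\ne0$ for all $y\in\mathbb N\Pi_{I\setminus J}$. Each $e_j$ with $j\in J$ kills this weight space, so $\operatorname{wt}L_J(\lambda-y)\subseteq\operatorname{wt}V$. Now use (1).

*Proof that $\operatorname{wt}V\subseteq Y$.* We induct on $|I|$, the case $I=\emptyset$ being trivial. Suppose that $\mu\in\operatorname{wt}V\setminus Y$, with $\operatorname{ht}(\lambda-\mu)$ minimal. Then $\mu\neq\lambda$, and $\mu+\alpha_i\in Y$ for some $i$. Since $\mu\notin Y$, we must have $i\in J_\lambda$ and $\langle\mu+\alpha_i,\alpha_i^\vee\rangle\le0$.

If $s_i\mu$ were a weight of $V$, it would lie in $Y$ by minimality, and $\mathfrak{sl}_2$-theory would give $\mu\in Y$. So $s_i\mu\notin\operatorname{wt}V$. It follows that no power of $f_i$ kills a nonzero vector of $V_\mu$.

Take $0\neq av\in V_\mu$ with $a\in U(\mathfrak n^-)$. As $\operatorname{ad}f_i$ is locally nilpotent, $f_i^na\in U(\mathfrak n^-)f_i^{\lambda_i+1}$ for large $n$. For such $n$, the weight $\mu-n\alpha_i$ occurs in $U(\mathfrak n^-)v'$, where $v'=f_i^{\lambda_i+1}v\neq0$.

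Put $F=I\setminus(\{i\}\cup\partial\{i\})$. By PBW, $\mu-n\alpha_i\in\nu-X_F$ for some weight $\nu$ of the module generated by $v'$ over the Levi subalgebra of type $F$. The weight of $v'$ agrees with $\lambda$ on the coroots indexed by $F$. By induction, there is a set $H'\subseteq F\cap J_\lambda$ of pairwise nonadjacent nodes such that $f_{H'}v'\ne0$ and
$$\nu+(\lambda_i+1)\alpha_i\in\operatorname{wt}L_{J\cap F}(\lambda)-\mathbb N\big((\Delta^+\cap\Delta_F)\setminus\Delta_J\big),$$
where $J=J_\lambda\setminus(H'\cup\{i\})$. By (1), $\nu\in\operatorname{wt}M(\lambda,J)\subseteq Y$.

For each $\beta\in\Delta^+\setminus\Delta_F$, either $\beta$ or $\beta+\alpha_i$ is a root with $i$ in its support, and so lies in $X_J$. Hence $\mu-n'\alpha_i\in\nu-X_J\subseteq Y$ for some $n'\ge n$. Since also $\mu+\alpha_i\in Y$, Corollary 14 gives $\mu\in Y$, a contradiction. ∎
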